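\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\bt}{\boldsymbol\theta}

\begin{document}
\title[Pointwise convergence with superquadratic potentials]
{Sharp pointwise convergence for Schr\"odinger operators with superquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, superquadratic potential, anharmonic oscillator, maximal estimate, pointwise convergence}

\begin{abstract}
We study Carleson's convergence problem for $-\Delta+V(t,x)$ when $V$ grows like $|x|^m$ with $m>2$. In dimensions $n=1,2$ we determine, up to the endpoint, the regularity that guarantees almost everywhere convergence for all such potentials. It is $\frac n{n+1}(1-\frac1m)$, which is strictly larger than the exponent for free or quadratic Hamiltonians. On the line, sharpness is shown by a smooth time-independent potential and compactly supported data. For $n\ge3$ we obtain necessary and sufficient conditions that differ by at most $1/(n^2-1)$. We also show that the critical exponent for the quartic oscillator on the line is $1/4$, although $3/8$ is needed for other potentials with the same growth.
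\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schr\"odinger operators with unbounded potentials}
Let $n\ge1$ and let $V$ be a real potential. We consider
\begin{equation}\label{eq}
i\partial_tu=H(t)u,\qquad u(0,x)=f(x),\qquad H(t)=-\Delta+V(t,x),
\end{equation}
on $[0,1]\times\R^n$, and ask how regular $f$ must be in order that
\begin{equation}\label{conv}
\lim_{t\to0+}u(t,x)=f(x)\quad\text{for a.e. }x\in\R^n .
\end{equation}

For $V=0$ this is Carleson's problem, and the critical Sobolev exponent is $\frac n{2(n+1)}$. The case $n=1$ is due to Carleson \cite{Ca} and Dahlberg--Kenig \cite{DK}. For $n\ge2$, necessity was proved by Bourgain \cite{Bo}, and sufficiency by Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. The endpoint is treated in the recent preprints \cite{OA}. We shall use the following maximal estimates.

\begin{thm}[{\cite{KPV,DGL,DZ}}]\label{t:free}
Let $p=4$ if $n=1$, $p=3$ if $n=2$, and $p=2$ if $n\ge3$. For every $s_0>\frac n{2(n+1)}$ and every ball $B$,
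\begin{equation}\label{free}
\Big\|\sup_{|t|\le1}|e^{it\Delta}f|\Big\|_{L^p(B)}\lesssim\|f\|_{H^{s_0}(\R^n)}.
\end{equation}
\end{thm}

Convergence in the presence of a potential was studied by Cowling \cite{Co}, Yajima \cite{Ya} and Sj\"ogren--Sj\"olin \cite{SS}; see also \cite{MZZ,Ch}. For the harmonic oscillator, Sj\"ogren--Torrea \cite{ST} and Lee--Rogers \cite{LR} reduced the problem to the free one. Cho--Lee--Vargas \cite{CLV} did the same for quadratic potentials whose coefficients are $C^1$ in time. Thus a quadratic potential does not change the critical exponent.

These reductions stop at quadratic growth. If $V$ grows like $|x|^m$ with $m>2$, a particle of momentum $\lambda$ may return to the unit ball about $\lambda^{1-2/m}$ times in unit time. Yajima and Zhang \cite{YZ1,YZ2} proved that, for smooth time-independent potentials with symbol bounds, local smoothing then gains $1/m$ derivatives. With the Sobolev embedding in $t$, this gives \eqref{conv} for data with $s>1-\frac1m$ derivatives in the scale defined by $H$. On the line, $s>\frac12$ is trivially sufficient. To our knowledge no better condition was available, and it was not known whether the exponent $\frac n{2(n+1)}$ survives superquadratic growth. We show that it does not, and we find the correct exponent for $n=1,2$.

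\subsection{Maximal estimates}
Fix $m>2$. Let $\V_m$ be the class of real potentials, $C^1$ in $x$, such that
\begin{equation}\label{class}
\begin{gathered}
V(t,x)\ge c|x|^m-C,\qquad |\nabla_xV(t,x)|\le C\jx^{m-1},\\
t\mapsto\jx^{-m}V(t,\cdot)\ \text{ belongs to }C^1([0,1];L^\infty(\R^n))
\end{gathered}
\end{equation}
for some $c,C>0$. The natural space of data is $\Sigma^s$, the domain of $\langle H(0)\rangle^{s/2}$. For $0\le s\le2$ it is contained in $H^s(\R^n)$ and contains all compactly supported functions in $H^s(\R^n)$. Set
\[
s(n,m)=\begin{cases}\dfrac n{n+1}\Big(1-\dfrac1m\Big),&n=1,2,\\[3mm]
\dfrac n{2(n+1)}+\dfrac12-\dfrac1m,&n\ge3.\end{cases}
\]

\begin{thm}\label{t:suff}
Let $V\in\V_m$ and $s>s(n,m)$, and let $p$ be as in Theorem \ref{t:free}. For $f\in\Sigma^s$, the solution of \eqref{eq} has a representative which is continuous in $t\in[0,1]$ for a.e.\ $x$, and
\begin{equation}\label{max}
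\Big\|\sup_{0\le t\le1}|u(t,\cdot)|\Big\|_{L^p(B)}\lesssim\|f\|_{\Sigma^s}
\end{equation}
for every ball $B$. In particular, \eqref{conv} holds.
\end{thm}

\subsection{Necessary conditions}
Let $U(t,t')$ be the propagator of \eqref{eq}. We say that \emph{divergence occurs in $H^s$} if there are a compactly supported $f\in H^s(\R^n)$ and a sequence $t_j\to0+$ such that
\[
\limsup_{j\to\infty}|U(t_j,0)f(x)|=\infty
\]
on a set of positive measure. Our main result is that Theorem \ref{t:suff} cannot be improved in dimensions one and two.

\begin{thm}\label{t:sharp}
Let $n\in\{1,2\}$ and $m>2$. There is $V\in\V_m$, smooth in $x$, for which divergence occurs in $H^s$ for every $0\le s<\frac n{n+1}(1-\frac1m)$. If $n=1$, then $V$ is independent of $t$ and $|V^{(j)}(x)|\lesssim_j\jx^{m-j}$ for all $j\ge0$.
\end{thm}

For $n=1$ the potential lies in the class of \cite{YZ2}, and the threshold $\frac12-\frac1{2m}$ takes every value between Carleson's exponent $\frac14$ and the Sobolev exponent $\frac12$. Since the data are compactly supported, divergence is caused by waves that leave a bounded region and come back.

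Our next result concerns higher dimensions and time-independent potentials.

\begin{thm}\label{t:high}
Let $m>2$.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $m\le4$, there is a smooth time-independent $V\in\V_m$ for which divergence occurs in $H^s$ for every $0\le s<\frac{n-1}{2n}+\frac12-\frac1m$.
\item[(ii)] If $n\ge3$, there is $V\in\V_m$, smooth in $x$, for which divergence occurs in $H^s$ for every $0\le s<\frac{n-2}{2(n-1)}+\frac12-\frac1m$.
\end{enumerate}
\end{thm}

For $n=2$ and $m=4$, part (i) shows that $s(2,4)=\frac12$ is sharp even among time-independent potentials. For $n\ge3$ the bounds in (i) and (ii) differ from $s(n,m)$ by $\frac1{2n(n+1)}$ and $\frac1{n^2-1}$, respectively. We do not close this gap, and we do not treat the endpoint $s=s(n,m)$. Nor do we know whether time dependence can be avoided in Theorem \ref{t:sharp} when $n=2$ and $m\ne4$.

The counterexamples rest on an approximate identity between the Schr\"odinger and half-wave groups. We construct a potential on the line such that, in each of a sparse sequence of energy windows $H\sim\lambda^2$,
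\begin{equation}\label{heur}
e^{-iPH}=\omega\,e^{-i\theta\sqrt H}+O(\lambda^{-1}),\qquad P=\tfrac12\lambda^{-1+2/m},\quad|\omega|=1,
\end{equation}
where the small number $\theta$ can be prescribed. On waves moving to the right near the origin, $e^{-i\theta\sqrt H}$ acts as translation by $\theta$. So the initial wave reappears, slightly displaced, after each period $P$. We start with a counterexample for the free equation shrunk to a small cube, and use the successive returns to carry this cube over a set of fixed measure.

\subsection{The quartic oscillator}
The exponent of an individual potential is not determined by its growth. For $n=1$ and $m=4$, Theorem \ref{t:sharp} gives a potential with exponent $\frac38$. The model potential behaves differently.

\begin{thm}\label{t:quartic}
Let $n=1$ and $V(x)=x^4$. If $s>\frac14$, then \eqref{max} with $p=2$ and \eqref{conv} hold for all $f\in\Sigma^s$. If $0\le s<\frac14$, divergence occurs in $H^s$.
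\end{thm}

\subsection*{Organization of the paper}
Section \ref{s:suff} contains the proof of Theorem \ref{t:suff}. In Section \ref{s:nec} we deduce Theorems \ref{t:sharp} and \ref{t:high} from Proposition \ref{p:return}, which describes the returning waves. That proposition is proved in Section \ref{s:return}. Section \ref{s:quartic} deals with the quartic oscillator.

\subsection*{Notation}
We put $\jx=(1+|x|^2)^{1/2}$ and
\[
\mu=1-\frac2m\in(0,1).
\]
Constants in $\lesssim$ and $\sim$ may depend on $n$, $m$, the potential and fixed cutoffs, but never on the frequency.

\section{Maximal estimates: Proof of Theorem \ref{t:suff}}\label{s:suff}

Adding a constant to $V$ only changes the phase of $u$, so in this section we assume $V\sim\jx^m$. Since $|\nabla V|\lesssim V$, integration by parts gives
\[
\|H(t)f\|_2\sim\|\Delta f\|_2+\|\jx^mf\|_2 .
\]
Hence $H(t)$ is self-adjoint on a domain $\Sigma^2$ independent of $t$, and $t\mapsto H(t)H(0)^{-1}$ is $C^1$. By Kato's theorem \cite{Ka}, there is a unitary propagator $U(t,t')$ which is uniformly bounded on $\Sigma^2$. Let $\Sigma^{-s}$ be the dual of $\Sigma^s$. Duality and interpolation give
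\begin{align}
\|U(t,t')f\|_{\Sigma^s}\sim\|H(t)^{s/2}f\|_2&\sim\|f\|_{\Sigma^s},&&|s|\le2,\label{prop}\\
\|f\|_{H^s}+\|\jx^{ms/2}f\|_2&\lesssim\|f\|_{\Sigma^s},&&0\le s\le2.\label{embed}
\end{align}

The theorem follows from two lemmas. The first extends the smoothing estimate of \cite{YZ2} to $\V_m$.

\begin{lem}\label{l:smooth}
Let $\lambda\ge1$, and suppose that $\|f\|_{\Sigma^s}\lesssim\lambda^s$ for all $|s|\le2$. Then for $\chi\in C_0^\infty(\R^n)$, $0\le r\le1$ and $p\ge2$,
\[
\|\chi u\|_{L^p([0,1];H^r)}\lesssim\lambda^{r-\frac2{pm}} .
\]
\end{lem}

The second is a version of the time localization argument of \cite{Le,LR,CLV}.

\begin{lem}\label{l:loc}
Suppose that \eqref{free} holds and that $s_0+\frac1p<r\le1$. For every ball $B$ there is $\chi\in C_0^\infty(\R^n)$ such that, for all $f\in\Sigma^2$,
\[
\|u\|_{L^p(B;C[0,1])}\lesssim\|\chi u\|_{L^p([0,1];H^r)} .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:suff}]
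Write $f=\sum f_\lambda$, where $\lambda\ge1$ is dyadic and $f_\lambda$ is spectrally localized to $H(0)\sim\lambda^2$. The two lemmas give
\[
\|U(\cdot,0)f_\lambda\|_{L^p(B;C[0,1])}\lesssim\lambda^{r-\frac2{pm}}\|f_\lambda\|_2 .
\]
We may take $r$ arbitrarily close to $\frac n{2(n+1)}+\frac1p<1$, and
\[
\frac n{2(n+1)}+\frac1p-\frac2{pm}=s(n,m).
\]
Therefore $\sum_\lambda U(\cdot,0)f_\lambda$ converges absolutely in $L^p(B;C[0,1])$ when $f\in\Sigma^s$ and $s>s(n,m)$. This proves all the assertions.
\end{proof}

\subsection{Local smoothing}
\begin{proof}[Proof of Lemma \ref{l:smooth}]
Let $v=U(\cdot,t')g$ with $g\in\Sigma^2$, and put $\rho=\jx$. The Morawetz identity reads
\[
\frac d{dt}\operatorname{Im}\int\bar v\,\nabla\rho\cdot\nabla v
=2\int\nabla^2\rho(\nabla v,\nabla\bar v)-\int\Big(\frac12\Delta^2\rho+\nabla\rho\cdot\nabla V\Big)|v|^2 .
\]
We have $\nabla^2\rho\ge\jx^{-3}$. The quantity differentiated on the left is $O(\|v\|_{H^{1/2}}^2)$, and the last integral is $O(\|\jx^{(m-1)/2}v\|_2^2)$. By \eqref{prop} and \eqref{embed}, both are $O(\|g\|^2_{\Sigma^{1-1/m}})$. Thus, for every $\chi\in C_0^\infty$ and uniformly in $t'$,
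\begin{equation}\label{mor}
\|\chi\,U(\cdot,t')g\|_{L^2([0,1];H^1)}\lesssim\|g\|_{\Sigma^{1-1/m}} .
\end{equation}
In particular $\|\chi u\|_{L^2_tH^1}\lesssim\lambda^{1-1/m}$.

Next let $z(t)=H(t)^{-1}u(t)$. Then $\|z(t)\|_{\Sigma^{1-1/m}}\lesssim\lambda^{-1-1/m}$ and
\[
i\partial_tz=H(t)z-iH(t)^{-1}(\partial_tV)z .
\]
The operator $H(t)^{-1}\partial_tV$ is bounded on $\Sigma^2$. It is also bounded on $L^2$, being the adjoint of $(\partial_tV)H(t)^{-1}$. So it is bounded on $\Sigma^{1-1/m}$. Duhamel's formula and \eqref{mor} now give $\|\chi z\|_{L^2_tH^1}\lesssim\lambda^{-1-1/m}$ for every $\chi\in C_0^\infty$.

If $\tilde\chi\in C_0^\infty$ equals $1$ near the support of $\chi$, then
\[
\|\chi u\|_2^2=\langle|\chi|^2u,H(t)z\rangle\lesssim\|\tilde\chi u\|_{H^1}\|\tilde\chi z\|_{H^1}.
\]
Integrating in $t$ gives $\|\chi u\|_{L^2_tL^2}\lesssim\lambda^{-1/m}$. Hence $\|\chi u\|_{L^2_tH^r}\lesssim\lambda^{r-1/m}$ for $0\le r\le1$. Since also $\|\chi u\|_{L^\infty_tH^r}\lesssim\lambda^r$, H\"older's inequality finishes the proof.
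\end{proof}

\subsection{Time localization}
\begin{proof}[Proof of Lemma \ref{l:loc}]
Choose $\chi_0,\chi\in C_0^\infty$ with $\chi_0=1$ on $B$ and $\chi=1$ near the support of $\chi_0$. The function $v=\chi_0u$ satisfies
\[
i\partial_tv+\Delta v=F:=\chi_0Vu+2\nabla\cdot(u\nabla\chi_0)-u\Delta\chi_0 .
\]
Let $v_N$ and $F_N$, for dyadic $N\ge1$, be the inhomogeneous Littlewood--Paley pieces of $v$ and $F$. Each $v_N$ is continuous in $(t,x)$. Since $0\le r\le1$,
\[
N\|v_N(t)\|_2+\|F_N(t)\|_2\lesssim N^{1-r}\|\chi u(t)\|_{H^r}.
\]

Divide $[0,1]$ into $N$ intervals $J$ of equal length. For $t,t_0\in J$,
\[
v_N(t)=e^{i(t-t_0)\Delta}v_N(t_0)-i\int_{t_0}^te^{i(t-t')\Delta}F_N(t')\,dt' .
\]
Applying \eqref{free} and Minkowski's inequality, and averaging in $t_0\in J$, we get
\[
\Big\|\sup_{t\in J}|v_N|\Big\|_{L^p(B)}\lesssim N^{s_0+1-r}\int_J\|\chi u(t)\|_{H^r}\,dt
\le N^{s_0+\frac1p-r}\|\chi u\|_{L^p(J;H^r)} .
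\]
We sum the $p$-th powers over $J$, and then sum over $N$ using $r>s_0+\frac1p$.
\end{proof}

\section{Necessary conditions: Proofs of Theorems \ref{t:sharp} and \ref{t:high}}\label{s:nec}

We call $w\in L^2(\R^n)$ \emph{$\lambda$-admissible} if $\widehat w$ is supported in $[\lambda,5\lambda]^n$ and $\|\jx^Nw\|_2\le C_N$ for every $N$, where $C_N$ does not depend on $\lambda$. Translation by a bounded vector preserves admissibility. Below, $(\lambda_\nu)_{\nu\ge1}$ is a sequence with $\lambda_1$ sufficiently large and
\begin{equation}\label{sparse}
\lambda_{\nu+1}\ge\lambda_\nu^{2m},\qquad\text{and we put}\quad P_\nu=\tfrac12\lambda_\nu^{-\mu}.
\end{equation}
Note that $8^\nu=\lambda_\nu^{o(1)}$. We omit the index $\nu$ when it is fixed.

The following proposition is the main step. It is proved in Section \ref{s:return}.

\begin{prop}\label{p:return}
Let $q\in\{1,2\}$ with $q\le n$, and let $M_\nu$ be integers satisfying
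\begin{equation}\label{M}
\tfrac12\,8^{-\nu}\lambda_\nu^\mu\le M_\nu^q\le8^{-\nu}\lambda_\nu^\mu .
\end{equation}
There is $V\in\V_m$, smooth in $x$, with the following property. For every $\nu$ there are a set $\mathcal J\subset[1,2M^q]$ of $\gtrsim M^q$ integers and points $y_j\in\{0\}^{n-q}\times[-6,6]^q$, $j\in\mathcal J$, such that the cubes $y_j+[-\frac1M,\frac1M]^n$ are pairwise disjoint and
\begin{equation}\label{return}
\big\|\,|U(jP+\tau,0)w|-|e^{i\tau\Delta}w|(\cdot-y_j)\big\|_2\lesssim\lambda^{-1/m}
\end{equation}
for all $j\in\mathcal J$, $0\le\tau\le\lambda^{-1}$ and $\lambda$-admissible $w$. If $q=1$, then $V$ is independent of $t$. If $n=1$, then $|V^{(j)}|\lesssim_j\jx^{m-j}$ for all $j\ge0$.
\end{prop}

\subsection{An example for the free equation}
The error in \eqref{return} is measured in $L^2$ at a fixed time. We therefore need a free example that uses no more times than necessary. For $d=1$ the example below is that of Dahlberg--Kenig \cite{DK}. For $d\ge2$ it is the Luc\`a--Rogers version \cite{LuR} of Bourgain's example \cite{Bo}, with an explicit velocity in place of their ergodic lemma.

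Fix a Schwartz function $\psi$ on $\R$ with $\psi(0)=1$ and $\widehat\psi$ supported in $[-1,1]$. Then
\begin{equation}\label{psi}
e^{i\tau\partial^2}\psi(z)=1+O(|\tau|+|z|).
\end{equation}
Fix also a sufficiently small $\epsilon>0$, on which constants may depend.

\begin{lem}\label{l:free}
Let $d\ge1$, let $K$ be a large integer, and put $R=K^{2d+2}$. There are an $R$-admissible function $g$ on $\R^d$, times $0<\tau_a\le2\pi\epsilon/R$ and pairwise disjoint sets $E_a\subset[-1,1]^d$, indexed by the integers $1\le a\le\epsilon K^{2d}$, such that
\[
|E_a|\gtrsim K^{-2d},\qquad|e^{i\tau_a\Delta}g|\gtrsim K^d\quad\text{on }E_a .
\]
\end{lem}

\begin{proof}
Let $Q=R/K$, $\xi_1=2R$, and $\xi_l=2R+\frac12QK^{1-l}$ for $2\le l\le d$. Define
\[
g(x)=e^{i\xi\cdot x}R^{1/4}\psi(R^{1/2}x_1)\prod_{l=2}^d\Big(K^{-1/2}\sum_{b=0}^{K-1}e^{iQbx_l}\psi(x_l)\Big).
\]
The terms in each sum have disjoint Fourier supports, also after multiplication by powers of $x_l$. It follows that $g$ is $R$-admissible.

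Put $\tau_a=2\pi a/Q^2$. Since $Q^2=RK^{2d}$, we have $\tau_a\le2\pi\epsilon/R$. Let $E_a$ consist of those $x$ for which $z=x-2\tau_a\xi$ satisfies
\[
|z_1|\le\epsilon R^{-1/2},\qquad|z_l|\le\epsilon,\qquad
\operatorname{dist}\Big(\frac{Qz_l}{2\pi},\Z\Big)\le\frac\epsilon K\quad(2\le l\le d).
\]
Then $E_a\subset[-1,1]^d$ and $|E_a|\sim R^{-1/2}K^{1-d}=K^{-2d}$. By Galilean invariance and $\tau_aQ^2\in2\pi\Z$, the modulus of $e^{i\tau_a\Delta}g(x)$ equals that of
\[
R^{1/4}(e^{iR\tau_a\partial^2}\psi)(R^{1/2}z_1)\prod_{l=2}^d\Big(K^{-1/2}\sum_{b=0}^{K-1}e^{iQbz_l}(e^{i\tau_a\partial^2}\psi)(z_l-2\tau_aQb)\Big).
\]
On $E_a$, by \eqref{psi}, the factor after $R^{1/4}$ and every summand are $1+O(\epsilon)$. So this modulus is $\gtrsim R^{1/4}K^{(d-1)/2}=K^d$.

Finally, suppose that $E_a$ meets $E_{a'}$. The condition on $z_1$ gives
\[
|a-a'|\le\epsilon Q^2R^{-3/2}=\epsilon K^{d-1}.
\]
Since $2\xi_l/Q\in K^{1-l}+\Z$, the other conditions give $\operatorname{dist}((a-a')K^{1-l},\Z)\le2\epsilon/K$ for $2\le l\le d$. Taking $l=2,\dots,d$ in turn, we find that $K,K^2,\dots,K^{d-1}$ divide $a-a'$. Hence $a=a'$.
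\end{proof}

\subsection{A criterion for divergence}

\begin{lem}\label{l:div}
Let $V\in\V_m$ and $c>0$. Let $w_\nu$ be $\lambda_\nu$-admissible, and let $A_\nu=\lambda_\nu^{\gamma+o(1)}$. Suppose that for each $\nu$ there is a finite family of at least $cA_\nu^2$ pairs $(t,E)$, where the sets $E$ are pairwise disjoint, lie in a fixed ball $B$, and have measure at least $cA_\nu^{-2}$. Suppose also that, uniformly over this family,
\[
0<t=o(1),\qquad\big\|(cA_\nu-|U(t,0)w_\nu|)_+\big\|_{L^2(E)}=o(1)\qquad(\nu\to\infty).
\]
Then divergence occurs in $H^s$ for every $0\le s<\gamma$.
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty$ equal $1$ on the unit ball, and put $f_\nu=\chi(\cdot/\rho)w_\nu$. Then $\|f_\nu-w_\nu\|_2\lesssim\rho^{-1}$. By unitarity and Chebyshev's inequality, if $\rho$ is a large fixed number and $\nu$ is large, then $|U(t,0)f_\nu|\ge cA_\nu/2$ on at least half of $E$, for every pair $(t,E)$.

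The times from all the families can be arranged in a sequence $t_j\to0+$. We have shown that
\begin{equation}\label{big}
\big|\{x\in B:\sup_j|U(t_j,0)f_\nu(x)|\ge cA_\nu/2\}\big|\ge c^2/2,
\end{equation}
while $\|f_\nu\|_{H^s}\lesssim\lambda_\nu^s=o(A_\nu)$.

Let $\mathcal X$ be the Banach space of $H^s$ functions supported in $\operatorname{supp}\chi(\cdot/\rho)$. If $\sup_j|U(t_j,0)f|$ were finite a.e.\ on $B$ for every $f\in\mathcal X$, then Banach's continuity principle \cite{Ba} would give
\[
\lim_{\alpha\to\infty}\ \sup_{\|f\|_{\mathcal X}\le1}\big|\{x\in B:\sup_j|U(t_j,0)f(x)|>\alpha\}\big|=0 .
\]
This contradicts \eqref{big}. So for some $f\in\mathcal X$ the supremum is infinite on a set of positive measure. Each term is finite a.e., so the $\limsup$ is infinite a.e.\ on that set.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
Take $d=q=n$. Choose integers $K_\nu$ growing rapidly, put $R_\nu=K_\nu^{2n+2}$, and choose integers $M_\nu$ with
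\[
\tfrac12\,8^{-\nu}R_\nu^\mu\le M_\nu^{n-\mu}\le8^{-\nu}R_\nu^\mu .
\]
With $\lambda_\nu=R_\nu M_\nu$, the conditions \eqref{sparse} and \eqref{M} hold. Let $V$ be given by Proposition \ref{p:return} and $g$ by Lemma \ref{l:free}. The function
\[
w(x)=M^{n/2}g(Mx)
\]
is $\lambda$-admissible. Put $A=M^{n/2}K^n$, and consider the pairs
\[
t=jP+M^{-2}\tau_a,\qquad E=y_j+M^{-1}E_a,\qquad j\in\mathcal J,\quad1\le a\le\epsilon K^{2n}.
\]
There are $\gtrsim A^2$ of them. The sets are pairwise disjoint and have measure $\gtrsim A^{-2}$, and $t\le8^{-\nu}+\lambda^{-1}$. On $E$ we have $|e^{iM^{-2}\tau_a\Delta}w|(\cdot-y_j)\gtrsim A$. Hence \eqref{return} shows that Lemma \ref{l:div} applies. Finally, by \eqref{M},
\[
A=(\lambda M^n)^{\frac n{2(n+1)}}=\lambda^{\frac{n(1+\mu)}{2(n+1)}+o(1)}=\lambda^{\frac n{n+1}(1-\frac1m)+o(1)}. \qed
\]

\subsection{Proof of Theorem \ref{t:high}}
Take $q=1$ for (i) and $q=2$ for (ii), and put $d=n-q\ge1$. Let $\lambda_\nu=K_\nu^{2d+2}$ satisfy \eqref{sparse}, and choose $M_\nu$ as in \eqref{M}. In both cases $\mu/q\le\frac12$, so $M\le\lambda^{1/2}$. As in Du--Kim--Wang--Zhang \cite{DKWZ}, we multiply a lower dimensional example by wave packets:
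\[
w(x)=g(x_1,\dots,x_d)\prod_{l=d+1}^nM^{1/2}e^{2i\lambda x_l}\psi(Mx_l).
\]
This function is $\lambda$-admissible. Since $M^2\tau_a\le2\pi\epsilon$, Lemma \ref{l:free} and \eqref{psi} give
\[
|e^{i\tau_a\Delta}w|\gtrsim A:=K^dM^{q/2}\quad\text{on}\quad
E_a':=E_a\times\big[4\lambda\tau_a-\tfrac\epsilon M,\,4\lambda\tau_a+\tfrac\epsilon M\big]^q .
\]
The sets $y_j+E_a'$ are pairwise disjoint, because the first $d$ coordinates determine $a$ and the remaining ones then determine $j$. There are $\gtrsim A^2$ of them, each of measure $\gtrsim A^{-2}$. By \eqref{return}, Lemma \ref{l:div} applies to the pairs $(jP+\tau_a,\,y_j+E_a')$, with
\[
\gamma=\frac d{2(d+1)}+\frac\mu2=\frac d{2(d+1)}+\frac12-\frac1m. \qed
\]

\section{Proof of Proposition \ref{p:return}}\label{s:return}

\subsection{Potentials with prescribed action}
We use Abel's classical method of recovering a potential from its period; see \cite[\S12]{LL}.

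Fix a large constant $C_0$ and a smooth function $G$ on $(0,\infty)$ with $G'>0$, such that $G(y)=y$ on $[\frac12,6]$ and $G(y)=y^{2/m}$ outside a compact subset of $(C_0^{-1},C_0)$. Fix $\chi\in C_0^\infty(C_0^{-1},C_0)$ equal to $1$ on $[\frac12,6]$. Given a sequence $\bt=(\theta_\nu)$ with $|\theta_\nu|\le1$, define
\[
\Lambda(k)=\lambda_\nu^{2/m}G(k/\lambda_\nu)-\theta_\nu\chi(k/\lambda_\nu)\qquad\text{if }C_0^{-1}\lambda_\nu\le k\le C_0\lambda_\nu,
\]
and $\Lambda(k)=k^{2/m}$ for all other $k\ge1$. Extend $\Lambda$ to an odd smooth function with $\Lambda'>0$, in a way that does not depend on $\bt$ on $[-1,1]$. Since $\lambda_1$ is large, we have, uniformly in $\bt$,
\[
\Lambda'(k)\sim\langle k\rangle^{-\mu},\qquad|\Lambda^{(j)}(k)|\lesssim_j\langle k\rangle^{2/m-j}.
\]
Moreover,
\begin{equation}\label{window}
\Lambda(k)=2P_\nu k-\theta_\nu\qquad\text{for }\lambda_\nu/2\le k\le6\lambda_\nu .
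\end{equation}

Now set
\[
X(k)=\frac1{2\pi}\int_0^{\pi/2}\Lambda(k\sin\alpha)\,d\alpha .
\]
Differentiating under the integral gives $X'\sim\langle k\rangle^{-\mu}$ and $|X^{(j)}|\lesssim_j\langle k\rangle^{2/m-j}$. So $X$ is an odd diffeomorphism of $\R$, and we define $W=W_{\bt}$ by
\[
W(X(k))=k^2 .
\]
Then $W$ is smooth, even and increasing on $[0,\infty)$, and $W(0)=0$. The bounds for $X$ imply, uniformly in $\bt$,
\begin{equation}\label{W}
W(x)\sim x^m,\quad W'(x)\sim x^{m-1}\quad(x\ge1),\qquad|W^{(j)}(x)|\lesssim_j\jx^{m-j}.
\end{equation}

The derivative $\partial_{\theta_\nu}X$ is bounded and vanishes for $|k|\le\lambda_\nu/C_0$. Since $\partial_{\theta_\nu}W=-W'\,\partial_{\theta_\nu}X$ at $x=X(k)$, it follows that
\begin{equation}\label{dW}
|\partial_{\theta_\nu}W(x)|\lesssim\lambda_\nu^{-2/m}\jx^m .
\end{equation}

Finally we compute the action. A change of variable and an integration by parts give
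\[
S(k):=\int_0^{X(k)}\sqrt{k^2-W(x)}\,dx=k\int_0^{\pi/2}X(k\sin\alpha)\sin\alpha\,d\alpha .
\]
We claim that
\begin{equation}\label{abel}
4S(k)=\int_0^k\Lambda(k')\,dk' .
\end{equation}
Indeed, by the last formula both sides are continuous linear functionals of $\Lambda\in C[0,k]$. They agree on monomials, because $I_j=\int_0^{\pi/2}\sin^j\alpha\,d\alpha$ satisfies $I_jI_{j+1}=\frac\pi{2(j+1)}$.

\subsection{Quantization}
We need the Bohr--Sommerfeld rule with an error that is uniform in $\bt$. We include a proof, based on Langer's transformation \cite[Chapter 11]{Ol}.

\begin{lem}\label{l:BS}
If $k$ is large and $k^2$ is an eigenvalue of $-\partial^2+W_{\bt}$, then
\[
|e^{4iS(k)}+1|\lesssim k^{-1-2/m}.
\]
\end{lem}

\begin{proof}
Put $L=X(k)\sim k^{2/m}$, $h=(kL)^{-1}$ and $v(y)=k^{-2}W(Ly)$. Thus $v(0)=0$ and $v(1)=1$. By \eqref{W} and $m>2$, the function $v$ is bounded in $C^2[0,2]$ and in every $C^j[\frac12,2]$, and $v'\gtrsim1$ on $[\frac12,\infty)$. In particular $1-v\gtrsim1$ on $[0,\frac12]$.

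The rescaled eigenfunction $\phi$ can be taken real. It is even or odd, it decays rapidly, and $h^2\phi''=(v-1)\phi$. The function $\mathcal E=h^2\phi'^2+(1-v)\phi^2$ satisfies $\mathcal E'=-v'\phi^2\le0$ on $[0,\infty)$. Hence $\mathcal E(0)=\int_0^\infty v'\phi^2$, and $\phi^2\lesssim\mathcal E(0)$ on $[0,\frac12]$. Consequently
\begin{equation}\label{cauchy}
\|\phi\|_{L^2(0,\infty)}\lesssim|\phi(0)|+h|\phi'(0)| .
\end{equation}

Let $\zeta$ be the increasing function with $\zeta\zeta'^2=v-1$ and $\zeta(1)=0$. It is bounded in $C^3[0,2]$, $\zeta'\sim1$ there, and $\frac23|\zeta(0)|^{3/2}=hS(k)$. Set
\[
\Psi=\sqrt\pi\,h^{-1/6}(\zeta')^{-1/2}\operatorname{Ai}(h^{-2/3}\zeta).
\]
Then $\Psi''-h^{-2}(v-1)\Psi=b\Psi$, where $b=(\zeta')^{1/2}((\zeta')^{-1/2})''$ is bounded on $[0,2]$. The standard asymptotics of the Airy function show that $|\Psi|\lesssim|\zeta|^{-1/4}$, that $\Psi$ and $\Psi'$ are $O(e^{-c/h})$ on $[\frac32,2]$, and that
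\[
\Psi(0)=\cos\big(S(k)-\tfrac\pi4\big)+O(h),\qquad h\Psi'(0)=\sin\big(S(k)-\tfrac\pi4\big)+O(h).
\]

Cut $\Psi$ off smoothly inside $(\frac32,2)$. The resulting function solves the equation for $\phi$, divided by $h^2$, up to an error that is $O(1)$ in $L^2(0,\infty)$. Green's formula and \eqref{cauchy} give
\[
|h\phi'(0)\Psi(0)-\phi(0)\,h\Psi'(0)|\lesssim h\big(|\phi(0)|+h|\phi'(0)|\big).
\]
Exactly one of $\phi(0)$ and $\phi'(0)$ vanishes. So $S(k)-\frac\pi4$ lies within $O(h)$ of $\frac\pi2\Z$.
\end{proof}

Let $H=-\partial^2+W_{\bt}$. Combining Lemma \ref{l:BS} with \eqref{window} and \eqref{abel}, we obtain the precise form of \eqref{heur}: there is a constant $\omega$ with $|\omega|=1$ such that
\begin{equation}\label{identity}
\big\|\big(e^{-iP_\nu H}-\omega e^{-i\theta_\nu\sqrt H}\big)\mathbf 1_{[\lambda_\nu/2,\,6\lambda_\nu]}(\sqrt H)\big\|_{L^2\to L^2}\lesssim\lambda_\nu^{-1}.
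\end{equation}

\subsection{One period}
If $w$ is $\lambda$-admissible, then Plancherel's theorem gives $\|\jx^me^{it\Delta}w\|_2\lesssim(1+\lambda|t|)^m$. By Duhamel's formula, for any $V\in\V_m$,
\begin{equation}\label{short}
\|U(t'+t,t')w-e^{it\Delta}w\|_2\lesssim|t|(1+\lambda|t|)^m .
\end{equation}
The constant depends on $V$ only through $\sup\jx^{-m}|V|$.

\begin{lem}\label{l:period}
Let $\bt^1,\dots,\bt^n$ be sequences as above, and let $\overline H=-\Delta+\sum_lW_{\bt^l}(x_l)$. For each $\nu$ there is $\omega$ with $|\omega|=1$ such that, for every $\lambda_\nu$-admissible $w$,
\[
\big\|e^{-iP_\nu\overline H}w-\omega\,w\big(\cdot-(\theta^1_\nu,\dots,\theta^n_\nu)\big)\big\|_2\lesssim\lambda_\nu^{-1}.
\]
\end{lem}

\begin{proof}
The operators $H_l=-\partial_l^2+W_{\bt^l}(x_l)$ commute, so it suffices to treat one of them. Write $H=H_l$, $D=-i\partial_l$ and $\theta=\theta^l_\nu$, and let $w_r$ be the translate of $w$ by $r$ in the variable $x_l$.

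The proof of \eqref{short} gives $\|e^{-itH}w-e^{-itD^2}w\|_2\lesssim|t|(1+\lambda|t|)^m$ for all $t\in\R$. Let $F\in C_0^\infty(0,\infty)$. Applying Fourier inversion to $y\mapsto F(\sqrt y)$, and using that $\widehat w$ is supported in $\{\xi_l>0\}$, we get
\begin{equation}\label{calc}
\|F(\sqrt H/\lambda)w-F(D/\lambda)w\|_2\lesssim\lambda^{-2}.
\end{equation}

Choose $F_0\in C_0^\infty(\frac12,6)$ equal to $1$ on $[1,5]$, and $F_1\in C_0^\infty(0,\infty)$ real with $F_1(y)=y$ on $[\frac12,6]$. Put $T=\lambda F_1(\sqrt H/\lambda)$. By \eqref{calc}, we have $F_0(\sqrt H/\lambda)w=w+O(\lambda^{-2})$ in $L^2$. Since $T=\sqrt H$ on the range of $F_0(\sqrt H/\lambda)$, \eqref{identity} gives
\[
\|e^{-iPH}w-\omega e^{-i\theta T}w\|_2\lesssim\lambda^{-1}.
\]
Again by \eqref{calc}, $\|(T-D)w_r\|_2\lesssim\lambda^{-1}$ for $|r|\le1$. Since $\frac d{dr}e^{irT}w_r=ie^{irT}(T-D)w_r$, we conclude that $\|e^{-i\theta T}w-w_\theta\|_2\lesssim\lambda^{-1}$.
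\end{proof}

\subsection{Completion of the proof for $q=1$}
Let $W_0$ denote $W_{\bt}$ with $\bt=0$, and let $e_l$ be the standard basis vectors. Take
\[
V(x)=\sum_{l<n}W_0(x_l)+W_{\bt}(x_n),\qquad\theta_\nu=3/M_\nu .
\]
By \eqref{W}, $V\in\V_m$, and the symbol bounds hold when $n=1$. Let $\mathcal J=\{1,\dots,M\}$ and $y_j=(3j/M)e_n$. The cubes in the statement are disjoint.

We apply Lemma \ref{l:period} to the successive translates of $w$. By unitarity the errors add up, so $U(jP,0)w$ is a unimodular multiple of $w(\cdot-y_j)$ up to an error $O(M/\lambda)=O(\lambda^{-2/m})$. An application of \eqref{short} with $t=\tau$ gives \eqref{return}.

\subsection{Completion of the proof for $q=2$}
We now let the wave drift slowly in $x_{n-1}$ and oscillate in $x_n$. Take
\[
V(t,x)=\sum_{l<n-1}W_0(x_l)+W_{\bt}(x_{n-1})+Z(t,x_n),\qquad\theta_\nu=3/M_\nu^2,
\]
where $Z$ is defined as follows.

Fix $\nu$. Let $Y(r)=1-\cos2\pi r$ for $M\le r\le2M$, and $Y(r)=0$ otherwise. Put
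\[
y_j=\frac{3j}{M^2}\,e_{n-1}+Y\Big(\frac jM\Big)e_n,\qquad\vartheta_j=Y\Big(\frac jM\Big)-Y\Big(\frac{j-1}M\Big).
\]
Then $\vartheta_j=0$ unless $M^2<j\le2M^2$. Since $Y'$ is bounded and Lipschitz, $|\vartheta_j|\lesssim M^{-1}$ and $|\vartheta_j-\vartheta_{j-1}|\lesssim M^{-2}$. Let $W^j$ be the potential associated with the sequence whose $\nu$-th entry is $\vartheta_j$ and whose other entries vanish.

Set
\[
\delta=\lambda^{-1+\frac1{m(m+1)}}<P .
\]
Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For $M^2<j\le2M^2+1$ and $0\le t\le P$, define
\[
Z((j-1)P+t,\cdot)=(1-\eta(t/\delta))W^{j-1}+\eta(t/\delta)W^j .
\]
This defines $Z$ on $I_\nu=[M^2P,(2M^2+1)P]$, and $Z=W_0$ at both ends of $I_\nu$. By \eqref{M}, $I_\nu\subset[\frac14 8^{-\nu},\frac32 8^{-\nu}]$, so these intervals are disjoint. Outside their union we put $Z=W_0$.

The first line of \eqref{class} follows from \eqref{W}. On $I_\nu$, \eqref{dW} and \eqref{M} give
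\[
\jx^{-m}|Z-W_0|\lesssim\lambda_\nu^{-2/m},\qquad
\jx^{-m}|\partial_tZ|\lesssim\delta^{-1}M^{-2}\lambda_\nu^{-2/m}\lesssim8^\nu\lambda_\nu^{-\frac1{m(m+1)}}.
\]
Both bounds tend to $0$ as $\nu\to\infty$. Hence $V\in\V_m$.

Next we estimate the evolution over the $j$-th period, where $1\le j\le2M^2$. Let $\overline H_j$ be the time-independent operator obtained by replacing $Z$ with $W^j$, and let $w$ be $\lambda$-admissible. Comparing both propagators with $e^{i\delta\Delta}$ through \eqref{short}, we find
\[
\big\|U((j-1)P+\delta,(j-1)P)w-e^{-i\delta\overline H_j}w\big\|_2\lesssim\delta(\lambda\delta)^m=\lambda^{-1+1/m}.
\]
On the rest of the period, $Z=W^j$ if $j>M^2$. If $j\le M^2$, then $W^j=W_0$, and the interior of the period can meet $I_{\nu'}$ only when $\nu'>\nu$. In that case \eqref{sparse} gives $|Z-W^j|\lesssim\lambda^{-4}\jx^m$. Moreover,
\[
\|\jx^me^{-it\overline H_j}w\|_2\lesssim\|(\overline H_j+1)w\|_2\lesssim\lambda^2 .
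\]
So in both cases, by Duhamel's formula, replacing $U$ with $e^{-it\overline H_j}$ on the rest of the period costs $O(\lambda^{-2})$. Lemma \ref{l:period} now gives
\[
\big\|U(jP,(j-1)P)w-\omega_j\,w(\cdot-y_j+y_{j-1})\big\|_2\lesssim\lambda^{-1+1/m},\qquad|\omega_j|=1 .
\]
The points $y_j$ are bounded, so this estimate can be iterated. After at most $2M^2\le\lambda^{1-2/m}$ steps the total error is $O(\lambda^{-1/m})$. Together with \eqref{short}, this proves \eqref{return} for all $1\le j\le2M^2$.

It remains to choose $\mathcal J$. We take the integers $j=j_1M+j_2$ with $M\le j_1<2M$ and $M/8\le j_2\le3M/8$. If two of them have different $j_1$, then the corresponding points differ by at least $9/(4M)$ in the coordinate $x_{n-1}$. If they have the same $j_1$, the points differ by at least $4/M$ in the coordinate $x_n$, because $2\pi\sin2\pi r\ge4$ on $[\frac18,\frac38]$. Thus the cubes $y_j+[-\frac1M,\frac1M]^n$ are disjoint. \qed

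\section{The quartic oscillator: Proof of Theorem \ref{t:quartic}}\label{s:quartic}

For the negative part, apply Lemma \ref{l:div} to the function $g$ of Lemma \ref{l:free} with $d=1$, $\lambda=R$ and $A=K=\lambda^{1/4}$, using the pairs $(\tau_a,E_a)$. Its hypothesis follows from \eqref{short}.

We turn to the positive part. Let $\phi_j$ be the real normalized eigenfunctions of $-\partial^2+x^4$, with eigenvalues $k_j^2$. The classical quantization rule \cite[Chapter VII]{Ti} states that
\[
\frac1\pi\int(k_j^2-x^4)_+^{1/2}\,dx=j+\frac12+O(j^{-1}).
\]
Hence $k_j^2=\kappa_j^2+O(j^{-2/3})$, where $\kappa_j=\beta(j+\frac12)^{2/3}$ for a constant $\beta>0$.

Fix a bounded interval $B$ centered at $0$, let $N$ be large, and put $\lambda=N^{2/3}$. By dyadic summation in $L^2(B;C[0,1])$, it suffices to prove
\begin{equation}\label{qgoal}
\Big\|\sup_{0\le t\le1}\Big|\sum_{N\le j<2N}a_je^{-itk_j^2}\phi_j\Big|\Big\|_{L^2(B)}\lesssim\lambda^{1/4}\|a\|_{\ell^2}.
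\end{equation}
Integrating the derivative of $\phi_j'^2+(k_j^2-x^4)\phi_j^2$ over $(0,\infty)$, and using $\int x^4\phi_j^2\le k_j^2$, we get
\[
\phi_j'(0)^2+k_j^2\phi_j(0)^2=\int_0^\infty4x^3\phi_j^2\,dx\lesssim k_j^{3/2}.
\]
Variation of constants and the eigenvalue asymptotics then give, for $x\in B$, $0\le t\le1$ and $N\le j<2N$,
\[
e^{-itk_j^2}\phi_j(x)=\sum_\pm c_j^\pm e^{i(\pm\kappa_jx-t\kappa_j^2)}+O(\lambda^{-5/4}),\qquad|c_j^\pm|\lesssim\lambda^{-1/4}.
\]
The error terms contribute $O(\lambda^{-1/2}\|a\|_{\ell^2})$ to \eqref{qgoal}. For the main terms we linearize the supremum and apply Schur's test to $TT^*$. This reduces \eqref{qgoal} to the estimate
\begin{equation}\label{kernel}
\mathcal K(x,t):=\Big|\sum_{N\le j<2N}e^{i(\kappa_jx-t\kappa_j^2)}\Big|\lesssim\lambda|x|^{-1/2},\qquad0<|x|\lesssim1,\quad|t|\le1 .
\end{equation}

The phase is $\Phi(j+\frac12)$, where $\Phi(y)=\beta xy^{2/3}-\beta^2ty^{4/3}$ and $y\sim N$. We have
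\[
\Phi'=\tfrac23\beta xy^{-1/3}-\tfrac43\beta^2ty^{1/3},\qquad
\Phi''=-\tfrac29\beta xy^{-4/3}-\tfrac49\beta^2ty^{-2/3}.
\]
Let $C$ be a large constant. If $xt\ge0$ or $\lambda|t|\ge C|x|$, then $|\Phi''|\sim\rho:=\lambda^{-2}(|x|+\lambda|t|)$, and $\lambda^{-2}|x|\le\rho\lesssim\lambda^{-1}$. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} gives
\[
\mathcal K\lesssim N\rho^{1/2}+\rho^{-1/2}\lesssim\lambda|x|^{-1/2}.
\]
Otherwise the two terms of $\Phi'$ have the same sign, so $|\Phi'|\sim\lambda^{-1/2}|x|\ll1$. Also $\Phi''$ changes sign at most once. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $\mathcal K\lesssim\lambda^{1/2}|x|^{-1}$. Taking the geometric mean with the trivial bound $\mathcal K\le\lambda^{3/2}$, we obtain \eqref{kernel}. \qed

\end{document}
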